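\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Invariants of finite groups acting on free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebra of invariants of any finite group of automorphisms of a free associative algebra is quasi-free, that is, smooth in the sense of Cuntz and Quillen. The action need not be linear, and the characteristic may divide the order of the group. We deduce that the invariants form a free algebra when the group preserves a grading with at most one generator of degree zero. For finite groups this extends a theorem of Lane and Kharchenko, in which all generators have positive degree. Freeness for arbitrary actions is left open.
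\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a field $k$ of characteristic $p\geq 0$ and a finite or countable set $X$. Let $A=k\langle X\rangle$ be the free associative algebra, $G$ a finite group of $k$-algebra automorphisms of $A$, and $C=A^G$ the algebra of invariants. Unadorned tensor products are taken over $k$, and $k$ acts centrally on all bimodules.

When $G$ acts linearly on $X$, or more generally preserves a grading in which the generators have positive degrees, Lane \cite{La} and Kharchenko \cite{Kh} showed that $C$ is a free algebra. Their method rests on the invariant degree function. To our knowledge, it is an open problem whether $C$ is free for every finite $G$. For the free skew field the corresponding statement is false, by an example of Derksen and Vol\v{c}i\v{c} \cite{DV}.

We do not settle this problem in general. We prove its homological form, for all actions and in all characteristics, and we obtain freeness for a larger class of actions than was known.

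An algebra $B$ is \emph{quasi-free} \cite{CQ} if every homomorphism from $B$ to the quotient of an algebra by a nilpotent ideal lifts to that algebra. Equivalently, the bimodule
$$\Omega(B)=\ker(B\otimes B\to B)$$
is projective. Free algebras are quasi-free and quasi-free algebras are hereditary. Neither converse holds.

Our results are the following two theorems and their two corollaries.

\begin{thm}\label{th1}
The algebra $C$ is left and right hereditary. For every subgroup $H\subseteq G$, the algebra $A^H$ is projective as a left and as a right $C$-module. Moreover $A/C$ is flat on both sides.
\end{thm}

When $|G|$ is invertible in $k$, the first assertion goes back to Bergman \cite{Be}.

\begin{thm}\label{th2}
The algebra $C$ is quasi-free.
\end{thm}

When $|G|$ is invertible in $k$, both theorems follow from averaging and standard homological algebra. Their substance is the modular case, where one has neither an averaging operator nor an invariant degree.

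Theorem \ref{th2} shows that $C$ cannot be told apart from a free algebra by infinitesimal means.

\begin{cor}\label{c1}
For every $d$, the scheme of $d$-dimensional representations of $C$ is formally smooth. If $\mathfrak m$ is an ideal with $C/\mathfrak m=k$, then for every $n$ the algebra $C/\mathfrak m^n$ is isomorphic to the free algebra on $\mathfrak m/\mathfrak m^2$ truncated in degree $n$.
\end{cor}

In the presence of a grading it determines the structure of $C$.

\begin{cor}\label{c2}
Give the elements of $X$ non-negative integer degrees, and suppose that $G$ preserves the resulting grading of $A$.
\begin{enumerate}
\item The algebra $C$ is the tensor algebra over $C_0$ of a projective $C_0$-bimodule.
\item If at most one element of $X$ has degree zero, then $C$ is a free algebra.
\end{enumerate}
\end{cor}

When no generator has degree zero, corollary \ref{c2} is the theorem of Lane and Kharchenko for finite groups.

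The proofs go through modules over the skew group algebra of $G$ acting on $A\otimes K$, for all division algebras $K$ at once. To such a module we attach a finite-dimensional poset whose definition does not involve degrees. We use degrees to show that the poset is contractible, and then apply Smith theory. Allowing every $K$ is what lets us pass from one-sided modules to bimodules.

\section{Two examples}

Suppose first that $p=2$. Let $A=k\langle u,v,x,y\rangle$, put $f=u^2+u$, and let $G$ be generated by the involution
$$\sigma:\quad u\mapsto u,\quad v\mapsto v,\quad x\mapsto x+f,\quad y\mapsto y+v.$$
Its fixed locus in the affine space of one-dimensional representations is given by $f=v=0$, so it consists of two disjoint planes. An invariant grading with generators of positive degree would contract this locus to a point. Hence the theorem of Lane and Kharchenko does not apply, whatever free generators are chosen.

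In the polynomial ring $k[u,v,x,y]$, the elements $m=x^2+fx$, $n=y^2+vy$ and $w=vx+fy$ are invariant and satisfy
$$w^2+fvw+v^2m+f^2n=0.$$
This hypersurface is singular exactly along $f=v=w=0$, which has codimension two. It is therefore normal, and a comparison of degrees over $k[u,v,m,n]$ shows that it is the quotient by $G$. So the commutative quotient is singular. In $A$ the same expressions are no longer invariant:
$$\sigma(m)-m=xf+fx,\qquad \sigma(w)-w=vf+fv.$$
Instead, $w$ has the two invariant lifts $vx+yf$ and $xv+fy$. By theorem \ref{th2}, the noncommutative quotient is smooth.

Now let $p>0$ be arbitrary and $A=k\langle x,y,z\rangle$. Put $\delta=xz-zy$ and consider the Anick automorphism
$$x\mapsto x+z\delta,\qquad y\mapsto y+\delta z,\qquad z\mapsto z.$$
It fixes $\delta$, so it has order $p$. It is not homogeneous for any choice of positive degrees of $x,y,z$. It is homogeneous for $\deg x=\deg y=1$ and $\deg z=0$. By corollary \ref{c2}, its algebra of invariants is free.

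\section{Proofs of the main results}

Let $K$ be a division algebra over $k$ and let $R=A\otimes K=K\langle X\rangle$. We give $R$ its usual degree, with $\deg 0=-\infty$. The ring $R$ is a fir, that is, its one-sided ideals are free of unique rank \cite[chapter 2]{Co}. Consequently submodules of free $R$-modules are free. The group $G$ acts on $R$, trivially on $K$, and $R^G=C\otimes K$. Modules are left modules unless otherwise stated.

\subsection{A contractible poset}\label{poset}

Let $L$ be a free $R$-module of rank $n\geq1$. A \emph{$K$-form} of a free module is the $K$-span of one of its bases. A \emph{flagged form} of $L$ consists of a flag
$$0=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_r=L$$
with free quotients, together with a $K$-form $V_j$ of each $L_j/L_{j-1}$. Choosing a flag of $K$-subspaces in each $V_j$ turns a flagged form $x$ into a finer one $y$, and we then write $x\leq y$. This defines a poset $\cP(L)$ of dimension $n-1$. Note that if $y,y'\geq x$, then $y\leq y'$ exactly when the flag of $y$ is part of the flag of $y'$.

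A basis $e=(e_1,\dots,e_n)$ and a real function $w$ on $\{1,\dots,n\}$, with values $d_1<\dots<d_r$, define a flagged form $x(e,w)$. Here $L_j$ is spanned by the $e_i$ with $w(i)\leq d_j$, and $V_j$ by the classes of the $e_i$ with $w(i)=d_j$. The elements above $x(e,w)$ are the $x(e',w')$, where $e'$ arises from $e$ by $K$-linear changes of basis inside the level sets of $w$, and $w$ is a non-decreasing function of $w'$.

\begin{prop}\label{contr}
The poset $\cP(L)$ is contractible.
\end{prop}

We compare $\cP(L)$ with a space of norms in the style of Goldman and Iwahori \cite{GI}. The comparison is modelled on Soul\'e's description of the action of groups over $k[t]$ on their buildings \cite{So}.

A \emph{norm} is a function $\alpha:L\to\mathbb R\cup\{-\infty\}$ for which there is a basis $e$, called \emph{orthogonal}, such that the $\alpha(e_i)$ are real and
$$\alpha\Big(\sum a_ie_i\Big)=\max_i\big(\deg a_i+\alpha(e_i)\big).$$
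Two norms differ by a bounded function on $L\setminus\{0\}$. We put $h(\alpha)=x(e,w)$ with $w(i)=\alpha(e_i)$. This does not depend on $e$. Indeed, the $L_j$ are the submodules generated by the sets $\{\alpha\leq d\}$, the $d_j$ are the values of $d$ at which these submodules jump, and $V_j$ is the image of $\{\alpha\leq d_j\}$.

\begin{lem}\label{max}
The maximum of finitely many norms is a norm.
\end{lem}

\begin{proof}
Given $\alpha_1,\dots,\alpha_m$, equip $L^m$ with the norm $(v_l)\mapsto\max_l\alpha_l(v_l)$ and embed $L$ diagonally. For the filtrations defined by the norm, $\gr L$ is a graded submodule of the free graded $R$-module $\gr L^m$. Its degrees lie in finitely many translates of $\mathbb N$.

A graded module $M$ with such degrees has a homogeneous basis if and only if $\Tor_1^R(K,M)=0$. This vanishing says that the map $M^{(X)}\to M$, $(m_x)\mapsto\sum_x xm_x$, is injective, and that property passes to submodules. So $\gr L$ has a homogeneous basis. By induction on the value of the norm, any lift of it is an orthogonal basis of $L$ for $\max_l\alpha_l$.
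\end{proof}

Let $\cX$ be the simplicial complex whose vertices are the integer-valued norms and whose simplices are the chains
$$\alpha_0<\alpha_1<\dots<\alpha_m\quad\text{with}\quad\alpha_m\leq\alpha_0+1,$$
for the pointwise order. For $y\in\cP(L)$, let $\cX_y$ be the full subcomplex on the vertices $\alpha$ with $h(\alpha)\leq y$.

\begin{lem}\label{fibres}
The complexes $\cX$ and $\cX_y$ are contractible.
\end{lem}

\begin{proof}
They are non-empty. Let $Y$ be a finite subcomplex of $\cX$ and $\beta$ a vertex of $\cX$. For $t\in\Z$, put $\phi_t(\alpha)=\max(\alpha,\beta+t)$, which is a vertex by lemma \ref{max}. For a simplex $\alpha_0<\dots<\alpha_m$ and $0\leq i\leq m$, we have
$$\phi_t(\alpha_0)\leq\dots\leq\phi_t(\alpha_i)\leq\phi_{t+1}(\alpha_i)\leq\dots\leq\phi_{t+1}(\alpha_m)\leq\phi_t(\alpha_0)+1.$$
So $\phi_t$ is simplicial, and the standard triangulation of $Y\times[0,1]$ gives a homotopy from $\phi_t$ to $\phi_{t+1}$. On $Y$, the map $\phi_t$ is the inclusion for $t\ll0$ and is constant for $t\gg0$. Hence $\cX$ is contractible.

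Suppose now that $Y\subseteq\cX_y$. It suffices to choose $\beta$ so that every $\phi_t$ maps the vertices of $Y$ into $\cX_y$. Number the blocks of $y$ by a function $j:\{1,\dots,n\}\to\{1,\dots,r\}$. Each vertex $\alpha$ of $Y$ has an orthogonal basis $e^\alpha$ such that $y=x(e^\alpha,j)$ and $\alpha(e_i^\alpha)$ is a non-decreasing function of $j(i)$.

The transition matrices between these finitely many bases are block triangular, with diagonal blocks over $K$. Let $D\geq1$ bound the degrees of their entries. Then the norm $\beta$ with orthogonal basis $e^\alpha$ and values $\beta(e_i^\alpha)=j(i)D$ is independent of $\alpha$. It follows that $e^\alpha$ is orthogonal for $\phi_t(\alpha)$, with values $\max(\alpha(e^\alpha_i),j(i)D+t)$. These form a non-decreasing function of $j(i)$, so $h(\phi_t(\alpha))\leq y$.
\end{proof}

\begin{proof}[Proof of proposition \ref{contr}]
Let $\tau=\{\alpha_0<\dots<\alpha_m\}$ be a simplex of $\cX$. By lemma \ref{max},
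$$\gamma=\max_l\Big(\alpha_l-\frac{l}{m+1}\Big)$$
is a norm. For $v\neq0$, the sequence $\alpha_0(v),\dots,\alpha_m(v)$ has the form $d,\dots,d,d+1,\dots,d+1$, and one reads off
$$\alpha_l=\Big\lfloor\gamma+\frac{l}{m+1}\Big\rfloor.$$
Therefore an orthogonal basis $e$ for $\gamma$ is orthogonal for every $\alpha_l$, and $h(\alpha_l)\leq h(\gamma)$.

If $\gamma(e_i)<\gamma(e_{i'})$, then $\alpha_l(e_i)<\alpha_l(e_{i'})$ for some $l$. So each submodule in the flag of $h(\gamma)$ occurs in the flag of some $h(\alpha_l)$. Suppose that $y\geq h(\alpha_l)$ for all $l$. Then $y$ and $h(\gamma)$ both lie above $h(\alpha_0)$, and the flag of $y$ contains that of $h(\gamma)$. Hence $y\geq h(\gamma)$.

Thus $h(\tau):=h(\gamma)$ is the least $y$ such that $\tau$ belongs to $\cX_y$. This defines an order-preserving map from the poset of simplices of $\cX$ to $\cP(L)$. The preimage of $\cP(L)_{\leq y}$ is the poset of simplices of $\cX_y$. By lemma \ref{fibres} and Quillen's fibre lemma \cite[proposition 1.6]{Qu}, the map is a homotopy equivalence, and $\cP(L)$ is contractible.
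\end{proof}

\subsection{Invariant bases}

For $H\subseteq G$, an \emph{$H$-lattice} is a module over the skew group algebra of $H$ acting on $R$ which is free of finite rank over $R$. In other words, it is a free module with an additive action such that $g(av)=g(a)g(v)$. The module $R^n$ always carries the coordinatewise action.

Since $H$ fixes $K$, it acts on $\cP(L)$ for every non-zero $H$-lattice $L$. If $p>0$ and $H$ is a $p$-group, Smith theory \cite[theorem VII.10.5]{Br} says that the fixed set of $H$ in a finite-dimensional $\mathbb F_p$-acyclic complex is $\mathbb F_p$-acyclic. By proposition \ref{contr},
\begin{equation}\label{smith}
\cP(L)^H\ \text{is non-empty and connected.}
\end{equation}
A $p$-group acting linearly on a non-zero $K$-vector space fixes a non-zero vector. Refining a fixed flagged form, we see that $L$ has an $H$-stable complete flag whose quotients have invariant generators.

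\begin{prop}\label{basis}
Let $p>0$, let $P\subseteq G$ be a $p$-group, and let $F$ be a $P$-stable direct summand of the $R$-module $R^n$. Then $R^n$ has a basis of $P$-invariant vectors, part of which is a basis of $F$.
\end{prop}

\begin{proof}
Put $L=R^n$. Say that a subgroup $H$ \emph{has no translations} if every $a\in A$ with $g(a)-a\in k$ for all $g\in H$ is $H$-invariant. The same then holds with $R$ and $K$ in place of $A$ and $k$, as one sees by using a $k$-basis of $K$.

\emph{Step 1. Let $H\subseteq P$ have no translations. Then every element of $\cP(L)^H$ has the form $x(e,w)$ with $e$ an $H$-invariant basis.}

Call such elements good. The standard $K$-form of $L$ is good. By \eqref{smith}, it suffices to show that if $x\leq y$ are fixed by $H$ and one of them is good, then so is the other. If $x$ is good, then so is $y$, because $K$-linear combinations of invariant vectors are invariant.

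Suppose that $y=x(e,w)$ is good. Let $N=L_j/L_{j-1}$ be a quotient in the flag of $x$, with $K$-form $V$. The classes $\bar e_i$ of some of the $e_i$ form a basis of $N$. Since $y$ comes from a flag of subspaces of $V$, there is a $K$-basis $(v_i)$ of $V$ such that
$$\bar e_i=v_i+\sum_{w(l)<w(i)}a_{il}v_l,\qquad a_{il}\in R.$$
We show by induction on $w(i)$ that $v_i$ and the $a_{il}$ are invariant. For $g\in H$, the invariance of $\bar e_i$ and of the earlier $v_l$ gives
$$g(v_i)-v_i=-\sum_{w(l)<w(i)}\big(g(a_{il})-a_{il}\big)v_l.$$
The left side lies in $V$, so $g(a_{il})-a_{il}\in K$. As $H$ has no translations, the $a_{il}$ are invariant, and then so is $v_i$.

Inverting the unitriangular matrix $(a_{il})$, we write each $v_i$ as a combination of the $\bar e_l$ with invariant coefficients. So the $v_i$ lift to invariant vectors of $L_j$. Doing this for all $j$ shows that $x$ is good.

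\emph{Step 2. There are a subgroup $H\subseteq P$ without translations and $u\in A^H$ with $\tr_H^P(u)=1$, where $\tr_H^P=\sum_{g\in P/H}g$.}

If $P$ has no translations, take $H=P$ and $u=1$. Otherwise there is $t\in A$ such that $\chi(g)=g(t)-t$ is a non-zero homomorphism $P\to k$. Let $P_1$ be its kernel, $\Gamma$ its image and $q=|\Gamma|$. The polynomial $f(T)=\prod_{c\in\Gamma}(T-c)$ is additive, and its derivative is a constant $\lambda\neq0$. The roots of $f(T)-f(t)$ are the $t+c$ with $c\in\Gamma$, so Lagrange interpolation gives $\sum_{c}(t+c)^{q-1}=\lambda$. Thus $u_1=\lambda^{-1}t^{q-1}$ is $P_1$-invariant and $\tr_{P_1}^P(u_1)=1$. By induction on $|P|$, there are $H\subseteq P_1$ without translations and $u_2\in A^H$ with $\tr_H^{P_1}(u_2)=1$. Take $u=u_1u_2$.

\emph{Step 3.} The modules $F$ and $L/F$ are $P$-lattices. So $L$ has a $P$-stable complete flag $(L_i)$ passing through $F$, in which each $L_i/L_{i-1}$ has a $P$-invariant generator $b_i$. With the forms $Kb_i$, this is an element of $\cP(L)^H$. By step 1, each $b_i$ has an $H$-invariant lift $e_i\in L_i$. Then $\tr_H^P(ue_i)$ is a $P$-invariant lift of $\tr_H^P(u)b_i=b_i$. These lifts form the required basis.
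\end{proof}

\subsection{Proof of theorem \ref{th1}}\label{prth1}

From now on, $P$ is a Sylow $p$-subgroup of $G$ if $p>0$, and $P=1$ if $p=0$. Put $S=R^G=C\otimes K$.

Let $F$ be a $G$-stable direct summand of $R^n$. By proposition \ref{basis}, there is a $P$-equivariant $R$-linear projection $\pi$ onto $F$. The average of the $g\pi g^{-1}$ over $G/P$ is a $G$-equivariant projection onto $F$. Hence
\begin{equation}\label{idem}
F=R^n\varepsilon\quad\text{for an idempotent matrix }\varepsilon\in M_n(S).
\end{equation}

\begin{lem}\label{flat}
Let $N$ be a free $R$-module with a semilinear action of $G$, and let $Q$ be an $S$-submodule of $N^G$. Then $Q$ is flat and $R\otimes_SQ\to N$ is injective. If $Q$ is finitely generated, then it is projective and $(RQ)^G=Q$.
\end{lem}

\begin{proof}
By passing to direct limits, we may assume that $Q$ is generated by $q_1,\dots,q_n$. The map $R^n\to N$ defined by the $q_i$ is equivariant and has free image. So its kernel is a $G$-stable direct summand, and equals $R^n\varepsilon$ as in \eqref{idem}. The kernel of $S^n\to Q$ is then $S^n\varepsilon$. Thus $Q\simeq S^n(1-\varepsilon)$ and $RQ\simeq R^n(1-\varepsilon)$, and all the assertions follow.
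\end{proof}

Apply the lemma to $N=R$ and to a finitely generated left ideal $\mathfrak a$ of $S$. Since $\mathfrak a$ is projective, we obtain:
\begin{equation}\label{weak}
C\otimes K\ \text{has weak global dimension at most $1$, for every division algebra $K$.}
\end{equation}
Since $R\otimes_S\mathfrak a\to R$ is injective, $R$ is a flat right $S$-module. Since $R\mathfrak a\cap S=\mathfrak a$, we get
$$\Tor_1^S(R/S,S/\mathfrak a)=\ker(S/\mathfrak a\to R/R\mathfrak a)=0,$$
so $R/S$ is a flat right $S$-module. The opposite of a free algebra is free, so left and right can be exchanged throughout. In particular $A/C$ is flat over $C$ on both sides.

Now take $K=k$, and suppose that the module $Q$ of lemma \ref{flat} has countable dimension. We claim that $Q$ is projective. By a theorem of Raynaud and Gruson \cite[part II, \S2]{RG}, a countably generated flat module $Q$ is projective provided that, for every family $(Z_i)$ of right modules, the natural map
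$$\Big(\prod Z_i\Big)\otimes_CQ\longrightarrow\prod\big(Z_i\otimes_CQ\big)$$
is injective. Put $Z_i'=Z_i\otimes_CA$. Then $Z_i\to Z_i'$ is injective, because $A/C$ is flat. In the diagram
$$\Big(\prod Z_i\Big)\otimes_CQ\longrightarrow\Big(\prod Z_i'\Big)\otimes_A(A\otimes_CQ)\longrightarrow\prod\big(Z_i'\otimes_A(A\otimes_CQ)\big),$$
the first map is injective because $Q$ is flat. The second is injective because $A\otimes_CQ$, being a submodule of $N$, is free. The composite factors through the natural map above, and the claim follows.

With $N=A$, the claim shows that every left ideal of $C$ is projective. With $N=A\otimes k[G/H]$, it shows that $A^H$ is projective, since $a\mapsto\sum_{gH}g(a)\otimes gH$ is an isomorphism of left $C$-modules $A^H\simeq N^G$. The same arguments apply on the right. This proves theorem \ref{th1}.

\subsection{Proof of theorem \ref{th2}}

We first reduce to the case $G=P$. Suppose that $B=A^P$ is quasi-free. By theorem \ref{th1}, projective $B$-bimodules are projective as $C$-bimodules. So $B$ has projective dimension at most $1$ as a $C$-bimodule. Averaging over $G/P$ makes $C$ a direct summand of this bimodule, and hence $C$ is quasi-free.

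We may therefore assume that $p>0$ and $G=P$. By proposition \ref{basis}, the finitely generated one-sided ideals of $C$ are free, and their rank is unique because $C\subseteq A$. By theorem \ref{th1} and Albrecht's theorem \cite{Al}, every one-sided ideal is a direct sum of finitely generated projective modules. So $C$ is a fir.

We recall two results of Cohn on firs \cite[\S3.2 and \S7.5]{Co}. A square matrix of size $n$ is \emph{full} if it does not factor through $C^{n-1}$. A full matrix is not a zero divisor on either side. A right module is a \emph{torsion module} if it is the cokernel of a full matrix.
\begin{enumerate}
\item[(a)] Torsion modules form a full exact abelian subcategory of the category of right modules, in which every object has finite length.
\item[(b)] The ring $\cU$ obtained by universally inverting all full matrices is a division ring.
\end{enumerate}

Write $\HH_n(N)$ for the Hochschild homology of $C$ with coefficients in a bimodule $N$, and $\mathbb B$ for the bar resolution of $C$. We show that $\HH_2$ vanishes identically, and then pass from flatness to projectivity.

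\emph{Step 1. Let $E$ be a division algebra, $Z$ a $(C,E)$-bimodule and $Y$ an $(E,C)$-bimodule. Then $\HH_n(Z\otimes_EY)=0$ for $n\geq2$.}

The complex $Y\otimes_C\mathbb B$ is a resolution of $Y$ by free $(E,C)$-bimodules. Therefore
$$\HH_n(Z\otimes_EY)=\Tor_n^{C\otimes E^{\op}}(Y,Z),$$
which vanishes for $n\geq 2$ by \eqref{weak}.

\emph{Step 2. For every bimodule $N$, we have $\HH_n(N)=0$ for $n\geq3$.}

By dimension shifting, it is enough to prove that $\HH_n(W_0)=0$ for $n\geq2$ when $W_0$ is a sub-bimodule of a free bimodule. We localize $W_0$ on the right by iterated universal extensions, a construction familiar from the theory of universal localization \cite{Sc}.

Let $Y$ run through representatives of the simple objects in the category of torsion modules. By (a), each $E_Y=\End_C(Y)$ is a division algebra, and there are no non-zero maps between distinct $Y$. Here $\Hom$ and $\Ext$ refer to right $C$-modules. We have $\Hom(Y,W_0)=0$ for all $Y$, since $\Hom(Y,C)=0$.

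Suppose that $W_j$ is a bimodule with $\Hom(Y,W_j)=0$ for all $Y$. Form the universal extension of right modules
$$0\longrightarrow W_j\longrightarrow W_{j+1}\longrightarrow T_j=\bigoplus_Y\Ext^1(Y,W_j)\otimes_{E_Y}Y\longrightarrow0.$$
By construction, each connecting map $\Hom(Y,T_j)\to\Ext^1(Y,W_j)$ is bijective. Hence $\Hom(Y,W_{j+1})=0$, and $\Ext^1(Y,W_j)\to\Ext^1(Y,W_{j+1})$ is zero.

An endomorphism of the right module $W_j$ induces one of $T_j$, compatibly with the class of the extension. So the pair extends to an endomorphism of $W_{j+1}$, and it does so uniquely because $\Hom(T_j,W_j)=0$. By uniqueness, the left action of $C$ extends to $W_{j+1}$, and the displayed sequence is one of bimodules.

Let $W=\bigcup_jW_j$. Each $Y$ has a finite resolution by finitely generated free modules, so $\Hom(Y,W)=\Ext^1(Y,W)=0$. By (a), the same holds for all torsion modules. This means that every full matrix acts bijectively on rows with entries in $W$. By (b), $W$ is a $(C,\cU)$-bimodule.

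Step 1 applies to $W=W\otimes_{\cU}\cU$ and to the summands of each $T_j$. Since Hochschild homology commutes with direct limits, $\HH_n(W)$ and $\HH_n(W/W_0)$ vanish for $n\geq2$. The long exact sequence gives $\HH_n(W_0)=0$ for $n\geq2$.

\emph{Step 3. The bimodule $\Omega=\Omega(C)$ is flat.}

By theorem \ref{th1}, the standard sequence
$$0\longrightarrow A\otimes kX\otimes A\longrightarrow A\otimes A\longrightarrow A\longrightarrow0$$
is a projective resolution of $A$ as a $C$-bimodule. So is $A\otimes_C\mathbb B$. For every bimodule $N$, it follows that
$$\HH_2(N\otimes_CA)=\Tor_2^{C\otimes C^{\op}}(A,N)=0.$$
As $A/C$ is flat, the sequence $0\to N\to N\otimes_CA\to N\otimes_C(A/C)\to0$ is exact. By step 2, $\HH_2(N)$ embeds in $\HH_2(N\otimes_CA)$, and so vanishes. Thus $\Omega$ is flat.

\emph{Step 4. The bimodule $\Omega$ is projective.}

Consider the exact sequence of $C$-bimodules
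$$0\longrightarrow\Omega\longrightarrow A\otimes_C\Omega\longrightarrow(A/C)\otimes_C\Omega\longrightarrow0.$$
The middle term is the kernel of $A\otimes C\to A$. It is projective, because $A\otimes C$ is projective and $A$ has projective dimension at most $1$.

By step 3 and Lazard's theorem, $\Omega$ is a direct limit of free bimodules of finite rank. So the right term is a direct limit of sums of copies of the flat bimodule $(A/C)\otimes C$, and is flat. It is countably presented, since all the spaces involved have countable dimension. A countably presented flat module has projective dimension at most $1$ \cite[chapter I]{Lz}. Therefore $\Omega$ is projective, and theorem \ref{th2} is proved.

\subsection{Proof of corollaries \ref{c1} and \ref{c2}}

A point of the representation scheme with values in a commutative algebra $B$ is a homomorphism $C\to M_d(B)$. So formal smoothness is a special case of the lifting property.

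For the remaining assertions we use the tubular neighbourhood theorem of Cuntz and Quillen \cite[\S6]{CQ}. It says that if $C$ and $C/I$ are quasi-free, then $I/I^2$ is a projective $C/I$-bimodule, and the $I$-adic completion of $C$ is isomorphic to the completed tensor algebra of $I/I^2$ over $C/I$. Taking $I=\mathfrak m$ proves corollary \ref{c1}.

In the situation of corollary \ref{c2}, take $I=\bigoplus_{d>0}C_d$. The algebra $C_0=C/I$ is a retract of $C$, so it is quasi-free. Hence $Q=I/I^2$ is a projective $C_0$-bimodule and $\bigoplus_nI^n/I^{n+1}\simeq T_{C_0}(Q)$. A graded bimodule section $Q\to I$ defines a graded homomorphism $T_{C_0}(Q)\to C$, which is bijective on the quotients of the $I$-adic filtrations. These filtrations are finite in each degree, so the homomorphism is an isomorphism. This proves (1).

If no generator has degree zero, then $C_0=k$ and (2) follows. If exactly one generator $z$ has degree zero, then $A_0=k[z]$ and $C_0=k[s]$, where $s$ is the product of the distinct conjugates of $z$. So $Q$ is a projective module over a polynomial ring in two variables. It is free, by Seshadri's theorem \cite{Se} if it is finitely generated and by Bass's theorem \cite{Ba} otherwise. Therefore $C$ is freely generated by $s$ and by a lift of a basis of $Q$.

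\begin{thebibliography}{99}

\bibitem{Al} F.~Albrecht, \emph{On projective modules over semi-hereditary rings}, Proc. Amer. Math. Soc. \textbf{12} (1961), 638--639.

\bibitem{Ba} H.~Bass, \emph{Big projective modules are free}, Illinois J. Math. \textbf{7} (1963), 24--31.

\bibitem{Be} G.~M. Bergman, \emph{Groups acting on hereditary rings}, Proc. London Math. Soc. (3) \textbf{23} (1971), 70--82.

\bibitem{Br} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Co} P.~M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{CQ} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{DV} H.~Derksen and J.~Vol\v{c}i\v{c}, \emph{Invariants of finite groups acting on (free) skew fields}, arXiv:2512.03223.

\bibitem{GI} O.~Goldman and N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

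\bibitem{Kh} V.~K. Kharchenko, \emph{Algebras of invariants of free algebras}, Algebra i Logika \textbf{17} (1978), 478--487.

\bibitem{La} D.~R. Lane, \emph{Free algebras of rank two and their automorphisms}, PhD thesis, London, 1976.

\bibitem{Lz} D.~Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France \textbf{97} (1969), 81--128.

\bibitem{Qu} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Sc} A.~H. Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Series 92, Cambridge University Press, 1985.

\bibitem{Se} C.~S. Seshadri, \emph{Triviality of vector bundles over the affine space $K^2$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 456--458.

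\bibitem{So} C.~Soul\'e, \emph{Chevalley groups over polynomial rings}, in Homological group theory, London Math. Soc. Lecture Note Series 36, Cambridge University Press, 1979, 359--367.

\end{thebibliography}

\end{document}
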